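\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\e{\varepsilon}
\def\Pr{\mathbb{P}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\bfrac}[2]{\left(\frac{#1}{#2}\right)}

\title{The asymptotic game chromatic number of random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players alternately color the vertices of a hypergraph $H$ from a common palette, without ever making an edge monochromatic. The game chromatic number $\chi_g(H)$ is the size of the smallest palette with which the first player can force every vertex to be colored. Chakraborti, Frieze and Hasabnis initiated the study of $\chi_g$ for the random $k$-uniform hypergraph and conjectured that it has the same order as the chromatic number. We prove this for every $k\geq 3$ and find the constant. If the average degree $d$ is large and the edge probability is $o(1)$, then w.h.p.
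$$\chi_g=(1+o_d(1))\bfrac{(k-1)d}{\ln d}^{1/(k-1)}=\brac{k^{1/(k-1)}+o_d(1)}\chi .$$
The proof covers all densities from large constant average degree up to constant edge probability.
\end{abstract}

\section{Introduction}

Let $H=(V,E)$ be a $k$-uniform hypergraph and let $[q]=\{1,\ldots,q\}$ be a set of colors. Two players, A and B, move alternately, starting with A. A player picks an uncolored vertex and gives it a {\em legal} color, that is, one which does not complete a monochromatic edge. B wins as soon as some uncolored vertex has no legal color, and A wins if this never happens. The smallest $q$ for which A can force a win is the {\em game chromatic number} $\chi_g(H)$.

For graphs the game is due to Brams and, independently, Bodlaender \cite{Bod}; its history is told in \cite{BGKZ}. Bohman, Frieze and Sudakov \cite{BFS} showed that $\chi_g(G_{n,p})$ lies w.h.p.\footnote{That is, with probability tending to one as $n\to\infty$.} between $2-\e$ and $4+\e$ times the chromatic number when $np$ exceeds a suitable power of $\ln n$. Frieze, Haber and Lavrov \cite{FHL} considered constant average degree. Keusch and Steger \cite{KeS} proved that the ratio tends to $2$ when $p=n^{-o(1)}$ is bounded away from one.

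We consider the random hypergraph $H=H_{n,p;k}$, in which each $k$-subset of $[n]$ is an edge independently with probability $p$. Here $k\geq3$ is fixed. Put
$$r=k-1,\qquad \lambda=\ln\frac1{1-p},\qquad d=\lambda\binom{n-1}{r},\qquad Q=\bfrac{rd}{\ln d}^{1/r}.$$
When $p=o(1)$, $d$ is asymptotically the average degree. Chakraborti, Frieze and Hasabnis \cite{CFH} obtained the following bounds.

\begin{theorem}[\cite{CFH}]\label{th1}\
\begin{description}
\item[(a)] There is $\e>0$ such that if $d$ is a sufficiently large constant then w.h.p.\ $\chi_g(H)\geq(1+\e)\chi(H)$.
\item[(b)] If $k=3$, $\delta>0$ and $d$ is a sufficiently large constant then w.h.p.\ $\chi_g(H)\leq d^{2/3+\delta}$.
\end{description}
\end{theorem}

For $k=3$ the chromatic number is $d^{1/2+o_d(1)}$, so the two bounds differ by a power of $d$. It was conjectured in \cite{CFH} that w.h.p.\ $\chi_g(H)=O(\chi(H))$. Our main result determines $\chi_g(H)$ asymptotically.

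\begin{theorem}\label{th2}
Fix $k\geq3$, $\e>0$ and $p_0<1$. There is a constant $d_0$ such that the following hold whenever $d\geq d_0$ and $p\leq p_0$.
\begin{description}
\item[(a)] W.h.p.\ $\chi_g(H_{n,p;k})\geq(1-\e)Q$.
\item[(b)] W.h.p.\ $\chi_g(H_{n,p;k})\leq(1+\e)Q$.
\end{description}
\end{theorem}

By a theorem of Krivelevich and Sudakov \cite{KS}, if $d$ is large and $p=o(1)$ then w.h.p.\ $\chi(H)=(1+o_d(1))k^{-1/r}Q$. Theorem \ref{th2} therefore proves the conjecture, and shows that the ratio $\chi_g/\chi$ approaches $k^{1/(k-1)}$. For $k=3$ this is $\sqrt3$.

Part (b) is a consequence of a deterministic criterion. To state it, call a pair $(u,c)\in V\times[q]$ a {\em move}. For a set $M$ of moves let $M_c=\{u:(u,c)\in M\}$. These sets are allowed to intersect. We say that $M$ {\em kills} the vertex $v$ if there are {\em distinct} edges $e_1,\ldots,e_q$ containing $v$ with $e_c\setminus\{v\}\subseteq M_c$ for every $c$. An uncolored vertex has no legal color exactly when the moves played so far kill it.

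Next let $N[v]$ consist of $v$ and the vertices that share an edge with $v$, and let $N[Y]=\bigcup_{v\in Y}N[v]$. The {\em overlap} of $Y\subseteq V$ is
$$\omega(Y)=\sum_{v\in Y}|N[v]|-|N[Y]|.$$

\begin{theorem}\label{th3}
Let $H$ be a $k$-uniform hypergraph with $n$ vertices. Let $q,\kappa,D,L$ be positive integers with $D\geq4\kappa+4$, let $0<\eta\leq1$, and put
$$\beta=\frac{4LD}{\eta},\qquad m_0=2n\bfrac{2(L+2)}{D}^{L-1}.$$
Then A wins with $q$ colors, provided that $H$ has the following properties.
\begin{enumerate}[{\bf (P1)}]
\item Every set $M$ of at most $(1+\eta)n$ moves kills at most $|M|/\beta$ vertices.
\item Every set $Y$ of at most $m_0$ vertices has $\omega(Y)\leq\kappa|Y|$.
\end{enumerate}
\end{theorem}

We will use two correlation inequalities. The first is a case of the van den Berg--Kesten inequality \cite{BK}. If $\mathcal F_1,\ldots,\mathcal F_q$ are families of $k$-subsets of $[n]$, then
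\begin{equation}\label{bk}
\Pr(H_{n,p;k}\text{ has distinct edges }e_1\in\mathcal F_1,\ldots,e_q\in\mathcal F_q)\leq\prod_{c=1}^q\brac{1-e^{-\lambda|\mathcal F_c|}}.
\end{equation}
The second is due to Finner \cite{Fi}. Suppose that each event $\mathcal E_i$ is determined by which members of a family $\mathcal F_i$ are edges, and that no $k$-set lies in more than $\ell$ of these families. Then
\begin{equation}\label{fin}
\Pr\Big(\bigcap_i\mathcal E_i\Big)\leq\prod_i\Pr(\mathcal E_i)^{1/\ell}.
\end{equation}

\subsection{Outline of the paper}

Theorem \ref{th2} is proved in Section \ref{random}. The lower bound, in Section \ref{low}, follows the plan that Bohman, Frieze and Sudakov \cite{BFS} used for graphs. Once a color class has almost $n/Q$ vertices, all of its large independent extensions are essentially confined to one small set. B answers A in the same color and uses his moves to make that color illegal on most of this set. He can fail to do so for only a few colors.

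In Section \ref{high} we check P1 and P2 for the random hypergraph. The proof of P1 extends the union bound over all colorings from \cite{BFS} to arbitrary sets of moves.

Section \ref{det} proves Theorem \ref{th3}. In the strategies of \cite{BFS,CFH}, A attends to the vertex with the fewest legal colors. In a hypergraph this count can be misleading, because B can fill up many edges in advance and then complete them all with one move. We let A look instead for sets $S$ that could be killed by a small number of further moves per vertex of $S$, and rank them on a bounded number of levels. P1 implies that each level is reached far more rarely than the one below it.

The vertices that reach the top level are protected by a version of the activation strategy of Faigle, Kern, Kierstead and Trotter \cite{FKKT} and Kierstead \cite{Ki}. The use of a strategy of this kind on the small, and hence sparse, sets of a random graph comes from \cite{FHL}. Here the set is not known beforehand, so it has to be ordered on-line. We do this with a closure argument in the spirit of Feldman, Friedman and Pippenger \cite{FFP}.

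\section{Theorem \ref{th2}: $H_{n,p;k}$}\label{random}

We may assume that $\e\leq1/2$. Inequalities are claimed only for large $d$ and $n$, and $o_d(1)$ denotes a quantity that is as small as we please once both are large enough. Let
$$s=\frac nQ.$$
Note that $s\to\infty$ with $n$. Indeed, if $d\leq n$ then $Q\leq\sqrt{rn}$, and if $d>n$ then $s^r=n^r\ln d/(rd)\geq\ln n/(r\lambda)$, where $\lambda$ is bounded. We also have
\begin{equation}\label{basic}
\frac{\lambda s^r}{r!}=(1+o(1))\frac{\ln d}{r}=(1+o_d(1))\ln Q.
\end{equation}
Hence, uniformly for $0<t\leq3$ with $ts$ an integer,
\begin{align}
\lambda\binom{ts}{j}&=\brac{\frac{r!}{j!}\,t^j+o_d(1)}s^{j-r}\ln Q\qquad(j=k-2,\,k-1,\,k),\label{est1}\\
\ln\binom{n}{ts}&\leq ts\ln\frac{eQ}{t}=(t+o_d(1))s\ln Q.\label{est2}
\end{align}

\subsection{The lower bound}\label{low}

Let $\tau=\e/10$. Since $r\geq2$ we have $\int_1^{1+\tau}x^r\,dx\geq\tau+\tau^2$. So we can fix $0<\delta\leq1/4$ with
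\begin{equation}\label{delta}
\int_{1-2\delta}^{1-2\delta+\tau}x^r\,dx\geq\tau+\frac{\tau^2}2.
\end{equation}
Put
$$J=\lceil4/\tau^2\rceil,\quad g=\lceil4J/\delta\rceil,\quad a=\lceil(1-2\delta)s\rceil,\quad b=\lceil\tau s\rceil,\quad h=\lceil\tau Q\rceil.$$
A set of vertices is {\em independent} if it contains no edge.

\begin{lemma}\label{l1}
W.h.p.
\begin{enumerate}[(i)]
\item every independent set has fewer than $2s$ vertices;
\item there are no pairwise disjoint sets $C,T_1,\ldots,T_J$ with $|C|=a$ and $|T_i|=b$ such that all of the sets $C\cup T_i$ are independent.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{est1} and \eqref{est2}, the expected number of independent sets of size $\lceil2s\rceil$ is at most
$$\exp\{(2-2^k/k+o_d(1))s\ln Q\}=o(1).$$
For (ii), the $k$-sets that lie in $C\cup T_i$ but not in $C$ are different for different $i$. By \eqref{est1} and \eqref{delta},
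$$\lambda\brac{\binom{a+b}{k}-\binom ak}\geq\brac{\tau+\frac{\tau^2}{2}+o_d(1)}s\ln Q.$$
So the expected number of such systems is at most
$$\exp\left\{\brac{1+J\tau-J\tau-\frac{J\tau^2}2+o_d(1)}s\ln Q\right\}=o(1).\qedhere$$
\end{proof}

Let $C$ and $W$ be disjoint sets. A vertex $u\notin C\cup W$ is {\em useful} for $(C,W)$ if
\begin{description}
\item[(U1)] no edge $e$ satisfies $u\in e\subseteq C\cup\{u\}$, and
\item[(U2)] for at least $g$ vertices $w\in W$ there is an edge $e$ with $\{u,w\}\subseteq e\subseteq C\cup\{u,w\}$.
\end{description}
If $C$ is a color class and $u$ is uncolored, then $u$ may be given this color, and the color is then illegal at $g$ or more vertices of $W$.

\begin{lemma}\label{l2}
W.h.p.\ there are no sets $U,C_1,\ldots,C_h,W_1,\ldots,W_h$ such that
\begin{enumerate}[(i)]
\item $|U|\geq\tau n$;
\item the $C_i$ are pairwise disjoint and $s/2\leq|C_i|\leq(1-\delta)s$;
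\item $|W_i|=b$ and $W_i\cap C_i=\emptyset$;
\item no vertex of $U$ is useful for any of the pairs $(C_i,W_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix sets satisfying (i)--(iii), an index $i$ and a vertex $u\in U\setminus(C_i\cup W_i)$. By \eqref{est1} and $(1-\delta)^r<1-\delta$, U1 holds with probability
$$\exp\left\{-\lambda\binom{|C_i|}{r}\right\}\geq Q^{-1+\delta}.$$
The number of vertices $w$ in U2 is independent of U1. It is binomial, with $b$ trials and success probability $1-e^{-z}$, where
$$z=\lambda\binom{|C_i|}{k-2}\geq\frac{2^{-k}\ln Q}{s}.$$
Its mean is at least $\frac\tau2\min\{s,2^{-k}\ln Q\}\geq\max\{2g,8\}$. By Chebyshev's inequality U2 holds with probability at least $1/2$. Thus $u$ is useful for $(C_i,W_i)$ with probability at least $Q^{-1+\delta}/2$.

There are at least $h(\tau n-2s)\geq\tau^2Qn/2$ such pairs $(u,i)$. Every $k$-set relevant to $(u,i)$ contains $u$ and, as $k\geq3$, meets $C_i$. Since the $C_i$ are disjoint, a given $k$-set is relevant to at most $k^2$ pairs. By \eqref{fin}, the probability of (iv) is at most
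$$\exp\left\{-\frac{\tau^2Q^{\delta}n}{4k^2}\right\}.$$
There are at most $(eQ)^s$ sets of size at most $s$, so the number of ways to choose all of the sets is at most $2^n(eQ)^{2hs}\leq(2eQ)^n$. The union bound completes the proof.
\end{proof}

Assume the conclusions of both lemmas, and let $q\leq(1-\e)Q$. We now give B's strategy. Write $C_c$ for the current class of color $c$.

At the moment when $|C_c|$ reaches $a$, B records $C_c^0=C_c$. He then chooses a maximal family of pairwise disjoint $b$-sets $T\subseteq[n]\setminus C_c^0$ for which $C_c^0\cup T$ is independent. Let $W_c^0$ be their union. By Lemma \ref{l1}(ii) we have $|W_c^0|<Jb$. By maximality, at all later times
\begin{equation}\label{outside}
|C_c\setminus(C_c^0\cup W_c^0)|<b.
\end{equation}
From this moment on, let $W_c$ be the set of uncolored vertices of $W_c^0$ at which $c$ is legal. This set can only shrink. The color $c$ is {\em open} as long as $|W_c|\geq b$ and B has not declared it {\em lost}. For an open color, let $W_c'$ consist of the $b$ smallest elements of $W_c$.

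Before each of his moves, B declares lost every open color $c$ such that no uncolored vertex is useful for $(C_c,W_c')$. If some color is still open, he selects one, choosing the color that A has just used if that is possible. He gives the selected color $c$ to an uncolored vertex that is useful for $(C_c,W_c')$. If no color is open, he makes any legal move.

Each move of B in an open color $c$ reduces $|W_c|$ by at least $g$, so there are at most $Jb/g$ such moves. Each move that A makes in $c$ while it is open, except possibly the last, is followed by one of them. So while $c$ is open, and at the moment when it ceases to be open,
\begin{equation}\label{size}
|C_c|\leq a+\frac{2Jb}{g}+1\leq(1-\delta)s.
\end{equation}
Once $|W_c|<b$, the class can gain fewer than $b$ further vertices of $W_c^0$. With \eqref{outside} and \eqref{size}, this shows that every color that is not lost satisfies
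$$|C_c|\leq(1-\delta)s+2b\leq(1+2\tau)s.$$

Suppose that A wins, and stop the game when the set $U$ of uncolored vertices has size $\lceil\tau n\rceil$. For each lost color take the pair $(C_c,W_c')$ at the time of its loss. No vertex of $U$ is useful for any of these pairs. By \eqref{size} and Lemma \ref{l2}, at most $h-1\leq\tau Q$ colors are lost. Each of them is used on fewer than $2s$ vertices, by Lemma \ref{l1}(i). So the number of colored vertices is at most
$$q(1+2\tau)s+2\tau Qs\leq(1-\e+4\tau)n=(1-6\tau)n.$$
This is less than $n-\lceil\tau n\rceil$, a contradiction. Part (a) of Theorem \ref{th2} follows.

\subsection{The upper bound}\label{high}

We apply Theorem \ref{th3} with
$$q=\lfloor(1+\e)Q\rfloor,\quad\eta=\frac\e4,\quad\kappa=4k^2,\quad D=\lceil Q^{\eta/4}\rceil,\quad L=\left\lceil\frac{72k}{\eta}\right\rceil+1.$$
Note that $L$ does not depend on $d$. For large $d$ we have $D\geq4\kappa+4$, $2(L+2)/D\leq Q^{-\eta/8}$ and $d\leq Q^k$. Therefore
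$$\beta\leq Q^{\eta/2}\qquad\text{and}\qquad m_0\leq2nQ^{-9k}\leq nd^{-8}.$$
Part (b) of Theorem \ref{th2} now follows from the next two lemmas.

\subsubsection{The verification of P1}

\begin{lemma}\label{l3}
W.h.p.\ every set of $m\leq(1+\eta)n$ moves kills at most $m/Q^{\eta/2}$ vertices.
\end{lemma}
\begin{proof}
The empty set kills no vertex. Fix a set $M$ of $m\geq1$ moves, and let $m_c=|M_c|$, so that $\sum_cm_c=m$. By \eqref{bk}, a given vertex is killed with probability at most
$$\pi=\prod_{c=1}^q\brac{1-\exp\left\{-\lambda\binom{m_c}{r}\right\}}.$$
This is the step that needs the edges in the definition of killing to be distinct. We claim that
\begin{equation}\label{pi}
\pi\leq\bfrac{m}{enq}^{Q^{3\eta/4}}.
\end{equation}

Suppose first that $m\geq n/\ln^2Q$. The number of colors with $m_c>(1-\eta)s$ is at most
$$\frac{1+\eta}{1-\eta}\,Q\leq\brac{1+\frac{4\e}{7}}Q.$$
So at least $\e Q/3$ colors have $m_c\leq(1-\eta)s$. For each of these, \eqref{est1} gives $\lambda\binom{m_c}{r}\leq(1-\eta)\ln Q$. Hence $\pi\leq\exp\{-\e Q^{\eta}/3\}$. Since $\ln(enq/m)\leq2\ln Q$ in this range, \eqref{pi} follows.

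Suppose next that $x=m/n<1/\ln^2Q$. At least $q/2$ colors have $m_c\leq2m/q\leq2xs$. By \eqref{basic}, each of them contributes to $\pi$ a factor of at most
$$\lambda\binom{m_c}{r}\leq2(2x)^r\ln Q\leq x.$$
Hence $\pi\leq x^{Q/2}$. Since $\ln(enq/m)\leq2\ln Q\cdot\ln(1/x)$, we again obtain \eqref{pi}.

Now let $y=\lfloor m/Q^{\eta/2}\rfloor+1$, so that $y\leq m$, and fix a set $S$ of $y$ vertices. Whether $M$ kills $v$ depends only on the $k$-sets that contain $v$. By \eqref{fin} and \eqref{pi}, $M$ kills all of $S$ with probability at most
$$\pi^{y/k}\leq\bfrac{m}{enq}^{Q^{\eta/4}m/k}\leq\bfrac{m}{enq}^{3m}.$$
The number of pairs $(M,S)$ is at most $\binom{nq}{m}^2\leq(enq/m)^{2m}$. So the lemma fails with probability at most
$$\sum_{1\leq m\leq2n}\bfrac{m}{enq}^m=o(1).\qedhere$$
\end{proof}

\subsubsection{The verification of P2}

\begin{lemma}\label{l4}
W.h.p.\ $\omega(Y)\leq4k^2|Y|$ for every set $Y$ of at most $nd^{-8}$ vertices.
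\end{lemma}
\begin{proof}
We first show that w.h.p.
\begin{equation}\label{sparse}
\text{any $f$ edges, $1\leq f\leq6nd^{-8}$, cover more than $(r-1/4)f$ vertices.}
\end{equation}
Let $x=\lfloor(r-1/4)f\rfloor$. Since $p\leq\lambda\leq2r!\,d/n^r$, the probability that some $x$ vertices span $f$ edges is at most
$$\binom nx\binom{x^k}{f}p^f\leq\bfrac{en}{f}^{(r-1/4)f}\brac{er^kf^rp}^f\leq\brac{c\,d\bfrac fn^{1/4}}^f\leq\brac{2c\bfrac fn^{1/8}}^f,$$
where $c$ depends only on $k$. The sum of these bounds over $1\leq f\leq6nd^{-8}$ is $o(1)$.

Assume \eqref{sparse}, and let $1\leq|Y|=y\leq nd^{-8}$. Call two distinct edges {\em partners} if both meet $Y$ and they share a vertex outside $Y$. Let $F$ be the set of edges that have a partner or have at least two vertices in $Y$.

We claim that $|F|\leq4y$. If not, select edges of $F$ one at a time, each together with a partner if it has one, until the number $f$ of selected edges exceeds $4y$. Then $f\leq4y+2\leq6y$. Each selected edge either has at most $r-1$ vertices outside $Y$, or has $r$ such vertices and shares one of them with another selected edge. So the selected edges cover at most $y+(r-1/2)f<(r-1/4)f$ vertices, contrary to \eqref{sparse}.

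Finally,
$$\omega(Y)=\sum_{u\in N[Y]}\brac{|N[u]\cap Y|-1}.$$
If $|N[u]\cap Y|\geq2$, then every $v\in N[u]\cap Y$ other than $u$ lies with $u$ in an edge of $F$. Hence $\omega(Y)\leq k^2|F|\leq4k^2y$.
\end{proof}

\section{Theorem \ref{th3}: A criterion for A}\label{det}

We prove a little more than is stated. Allow both players to give any color of $[q]$, legal or not, to an uncolored vertex. We show that A can choose her vertices so that no vertex is killed while it is uncolored, whatever colors are used. In the actual game she then always has a legal color for the vertex that she has chosen, and she wins.

\subsection{Ordering a sparse set on-line}

A {\em list} $X$ is a sequence of distinct vertices. The {\em owner} of a vertex $u\in N[X]$ is the first vertex $v$ of the list with $u\in N[v]$. Appending vertices to the list never changes an owner. If $u$ is itself on the list, its owner is $u$ or an earlier vertex.

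\begin{lemma}\label{l5}
Assume P2, and suppose that vertices are requested one at a time. Starting from the empty list, we can respond to each request by appending vertices so that, after $t$ requests,
\begin{enumerate}[(i)]
\item $X$ contains all of the requested vertices, and $|X|\leq2t$;
\item if $t\leq m_0/2$ then every $v\in X$ owns all but at most $4\kappa$ vertices of $N[v]$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the requested vertex is already on the list, we do nothing. After the first $\lfloor m_0/2\rfloor$ requests we append only the requested vertex, which preserves (i). So we need only consider $t\leq m_0/2$.

Let $\phi(Y)=\omega(Y)-2\kappa|Y|$. Call a set $X$ with $|X|\leq m_0$ {\em closed} if $\phi(X')\leq\phi(X)$ for all $X'\supseteq X$ with $|X'|\leq m_0$. The empty set is closed, by P2. We keep $X$ closed, with $\phi(X)\geq-2\kappa t$ after $t$ requests. Since P2 gives $\phi(X)\leq-\kappa|X|$, this implies that $|X|\leq2t$.

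Suppose that the $t$th request is $x\notin X$. Then $|X|+1\leq m_0$. Among the sets of size at most $m_0$ that contain $X\cup\{x\}$, let $X^+$ maximize $\phi$. This set is closed. As $\omega$ is nondecreasing,
$$\phi(X^+)\geq\phi(X\cup\{x\})\geq\phi(X)-2\kappa.$$

It remains to order $X^+\setminus X$. Let $Y$ be any nonempty subset of it. Then
\begin{equation}\label{order}
\sum_{v\in Y}\big|N[v]\cap N[(X\cup Y)\setminus\{v\}]\big|\leq2\brac{\omega(X\cup Y)-\omega(X)}\leq4\kappa|Y|.
\end{equation}
The second inequality holds because $X$ is closed. For the first, consider a vertex $u$ that lies in $N[v]$ for exactly $j\geq1$ vertices $v\in Y$. If $u\in N[X]$, it contributes $j$ to the sum and $j$ to $\omega(X\cup Y)-\omega(X)$. Otherwise it contributes $j-1$ to this difference, while its contribution to the sum is $0$ if $j=1$ and $j\leq2(j-1)$ if $j\geq2$.

By \eqref{order}, some term of the sum is at most $4\kappa$. Start with $Y=X^+\setminus X$, place the corresponding vertex last, remove it from $Y$, and repeat. The resulting order satisfies (ii).
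\end{proof}

\subsection{The winning strategy}

Let
$$\sigma=\frac{2n}{\beta}\qquad\text{and}\qquad K_j=(L+1-j)D\quad(1\leq j\leq L).$$
Note that $\sigma\leq n$. If $\sigma<1$ then P1 shows that no vertex is ever killed, so we assume that $\sigma\geq1$.

We identify a position with the set $P$ of moves played so far. A {\em $j$-threat} at $P$ is a set $S$ of uncolored vertices, $1\leq|S|\leq\sigma$, for which there is a set $M$ of at most $K_j|S|$ moves such that $P\cup M$ kills every vertex of $S$. We call $M$ a {\em witness} for $S$. It is an arbitrary subset of $V\times[q]$ and need not be playable.

A maintains sets $U_1,\ldots,U_L$ and a list $X$, all initially empty. Vertices are never removed from the $U_j$. Some vertices of $X$ will be marked as {\em active}. Each of A's turns has two steps.

\medskip\noindent{\bf Step 1: Updating.} For each $j$, as long as there is a $j$-threat disjoint from $U_j$, A adds it to $U_j$. Every vertex that enters $U_L$ is then requested, and $X$ is extended as in Lemma \ref{l5}.

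The turn is {\em $j$-quiet} if at this point all vertices of $U_j\cup\cdots\cup U_L\cup X$ are colored. On an $L$-quiet turn A empties $X$, erases the marks, and starts the procedure of Lemma \ref{l5} afresh. Thus every uncolored vertex of $U_L$ belongs to $X$.

\medskip\noindent{\bf Step 2: Moving.} If $X$ has no uncolored vertex, A colors an uncolored vertex of $U_j$ with $j$ as large as possible. If there is none, she colors any uncolored vertex.

If $X$ has an uncolored vertex, A takes a walk in $X$. She starts at the owner of the vertex that B has just colored, if this owner exists and is uncolored. Otherwise she starts at any uncolored vertex of $X$. When she visits a vertex $v$ she acts as follows.
\begin{itemize}
\item If $v$ is not active, and the owner of $v$ is uncolored and different from $v$, she marks $v$ as active and visits its owner.
\item Otherwise she colors $v$, and her turn ends.
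\end{itemize}
The walk moves towards the start of the list, so it terminates.

\subsection{Proof that the strategy wins}

We begin with two consequences of P1. First, there is no threat at the empty position. A witness for a threat $S$ would have at most $LD|S|\leq LD\sigma\leq n$ moves, and so would kill at most $LD|S|/\beta<|S|$ vertices. Hence A's first turn is $j$-quiet for every $j$.

Second, at all times
\begin{equation}\label{cap}
|U_j|\leq\sigma\qquad(1\leq j\leq L).
\end{equation}
Otherwise, consider the first addition of a threat that violates this. After it, $\sigma<|U_j|\leq2\sigma$. The set $U_j$ is a disjoint union of threats, and it is killed by the current position together with their witnesses. These comprise at most $n+2\sigma LD=(1+\eta)n$ moves. So P1 gives $|U_j|\leq(1+\eta)n/\beta\leq\sigma$, a contradiction.

For $1\leq j\leq L$, a {\em $j$-period} consists of a $j$-quiet turn of A and all of her subsequent turns that precede the next $j$-quiet turn. The whole game is a single $0$-period. A $j$-quiet turn is also $(j+1)$-quiet, so each $j$-period is a union of $(j+1)$-periods. Let
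$$n_j=\sigma\bfrac{2(L+2)}{D}^{j-1}.$$

\begin{lemma}\label{l6}
Let $1\leq j\leq i\leq L$. At most $n_j$ vertices enter $U_i$ during any one $(j-1)$-period.
\end{lemma}
\begin{proof}
We use induction on $j$. The case $j=1$ is \eqref{cap}. Assume the statement for some $j<L$, and consider a $j$-period. It lies inside a $(j-1)$-period, so at most $Ln_j$ vertices enter $U_j\cup\cdots\cup U_L$ during it. By Lemma \ref{l5}(i), applied in each of its $L$-periods, at most $2n_j$ vertices enter $X$.

On every turn of the period other than the first, A colors one of these vertices. So there are at most $(L+2)n_j$ such turns. If $P_0$ and $P$ are the positions at the start of the first and last turns of the period, then
$$m=|P\setminus P_0|\leq2(L+2)n_j.$$

There is no $j$-threat at $P_0$. Indeed, all vertices of $U_j$ are colored after Step 1 of that turn, so a $j$-threat would be disjoint from $U_j$ and Step 1 would not have ended.

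Now let $i>j$, and let $S$ be the set of vertices that enter $U_i$ during the period. We may assume that $S\neq\emptyset$. Its vertices are uncolored at $P_0$, and $|S|\leq\sigma$ by \eqref{cap}. Moreover $S$ is a disjoint union of $i$-threats, each at a position contained in $P$. Let $M$ be the union of $P\setminus P_0$ and their witnesses. Then $P_0\cup M$ kills every vertex of $S$, and
$$|M|\leq m+K_i|S|\leq m+(K_j-D)|S|.$$
Since $S$ is not a $j$-threat at $P_0$, we have $|M|>K_j|S|$. Hence $|S|<m/D\leq n_{j+1}$.
\end{proof}

In particular, each $L$-period has at most $n_L\leq m_0/2$ requests. So the conclusion of Lemma \ref{l5}(ii) holds throughout the game.

\begin{lemma}\label{l7}
Suppose that an uncolored vertex $v$ enters $X$. From then on, as long as $v$ is uncolored, at most $4\kappa+2$ moves are made at vertices of $N[v]$.
\end{lemma}
\begin{proof}
The list is not emptied while $v$ is uncolored. At most $4\kappa$ vertices of $N[v]$ are not owned by $v$. Let $u\neq v$ be a vertex owned by $v$ that is colored during the time in question.

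If B colors $u$, then A's next walk starts at $v$. If A colors $u$, then she does so at the end of a walk, because $X$ contains the uncolored vertex $v$. The walk stopped at $u$ although the owner of $u$ was uncolored, so $u$ was already active. When $u$ was marked as active, A went from $u$ to $v$.

In both cases $u$ causes a visit to $v$, and different vertices $u$ cause different visits. All of these visits have already taken place, except possibly the one caused by B's latest move. But $v$ is colored at its second visit, if not at its first. So there are at most two such vertices $u$.
\end{proof}

Suppose, finally, that some position $P$ kills an uncolored vertex $v$. Among A's turns that precede $P$, take the last one on which $v\notin U_L$ after Step 1. There is such a turn, since $U_L$ is empty on the first. Let $P_0$ be the position at its start. Then $\{v\}$ is not an $L$-threat at $P_0$.

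Either $P$ has at most two more moves than $P_0$, or $v$ belongs to $X$ from Step 1 of A's next turn onwards. By Lemma \ref{l7}, the set $M$ of moves of $P\setminus P_0$ made at vertices of $N[v]$ satisfies
$$|M|\leq2+(4\kappa+2)\leq D=K_L.$$
Moves outside $N[v]$ play no part in killing $v$, so $P_0\cup M$ kills $v$. Thus $\{v\}$ is an $L$-threat at $P_0$, a contradiction. This proves Theorem \ref{th3}, and with it Theorem \ref{th2}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BGKZ} T. Bartnicki, J. Grytczuk, H. A. Kierstead and X. Zhu, The map-coloring game, {\em Amer. Math. Monthly} 114 (2007), 793--803.

\bibitem{BK} J. van den Berg and H. Kesten, Inequalities with applications to percolation and reliability, {\em J. Appl. Probab.} 22 (1985), 556--569.

\bibitem{Bod} H. L. Bodlaender, On the complexity of some coloring games, {\em Internat. J. Found. Comput. Sci.} 2 (1991), 133--147.

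\bibitem{BFS} T. Bohman, A. Frieze and B. Sudakov, The game chromatic number of random graphs, {\em Random Structures Algorithms} 32 (2008), 223--235.

\bibitem{CFH} D. Chakraborti, A. Frieze and M. Hasabnis, The game chromatic number of a random hypergraph, arXiv:1902.03130.

\bibitem{FKKT} U. Faigle, W. Kern, H. A. Kierstead and W. T. Trotter, On the game chromatic number of some classes of graphs, {\em Ars Combin.} 35 (1993), 143--150.

\bibitem{FFP} P. Feldman, J. Friedman and N. Pippenger, Wide-sense nonblocking networks, {\em SIAM J. Discrete Math.} 1 (1988), 158--173.

\bibitem{Fi} H. Finner, A generalization of H\"older's inequality and some probability inequalities, {\em Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{FHL} A. Frieze, S. Haber and M. Lavrov, On the game chromatic number of sparse random graphs, {\em SIAM J. Discrete Math.} 27 (2013), 768--790.

\bibitem{KeS} R. Keusch and A. Steger, The game chromatic number of dense random graphs, {\em Electron. J. Combin.} 21 (2014), P4.47.

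\bibitem{Ki} H. A. Kierstead, A simple competitive graph coloring algorithm, {\em J. Combin. Theory Ser. B} 78 (2000), 57--68.

\bibitem{KS} M. Krivelevich and B. Sudakov, The chromatic numbers of random hypergraphs, {\em Random Structures Algorithms} 12 (1998), 381--403.

\end{thebibliography}
\end{document}
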